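\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Gfin}{\Gamma_{\mathit{fin}}}
\newcommand{\Qfin}{\mathbf{QCl}_{\mathit{fin}}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Trakhtenbrot theorem with three variables:\\ a dichotomy for edge-stable universal theories\\ of binary predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

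\begin{document}
\maketitle

\begin{abstract}
We determine, within a wide class of theories of binary predicates, exactly which ones satisfy the Trakhtenbrot theorem. Let $\Gamma$ consist of finitely many universal sentences with unary and binary predicate letters, and suppose that its models omit some half-graph. Sentences to be tested may contain additional unary letters. If the finite models of $\Gamma$ have bounded clique-width, then even their monadic second-order theory is decidable. We prove that in every other case their first-order theory is $\Pi^0_1$-complete, and recursively inseparable from the logic of all finite structures, already with three individual variables and without equality. Thus Seese's conjecture holds for these classes in a three-variable first-order form. The result fails with two variables, and it fails without additional unary letters.
\end{abstract}

\tableofcontents

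\section{Introduction}

\subsection{Issues under consideration}

By the Trakhtenbrot theorem~\cite{Tra}, truth in all finite structures is undecidable. Answering a question of Speranski, Rybakov~\cite{Ryb} showed that finite simple graphs and three individual variables are enough for this, and derived many undecidability results for modal and superintuitionistic logics. He also observed that the graphs can be subjected to further conditions, such as planarity or bipartiteness. Every such condition calls for its own inspection of the coding. Two general questions lie behind these results.
\begin{itemize}
\item \textit{For which theories of binary predicates is the theory of finite models undecidable?}
\item \textit{When it is undecidable, do three variables always suffice?}
\end{itemize}

We study them for finitely axiomatized universal theories, that is, for classes defined by finitely many forbidden induced substructures. As in~\cite[Section~3.2]{Ryb}, sentences may use unary letters about which the theory says nothing.

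One general cause of decidability is known: bounded clique-width~\cite{CE}. Seese~\cite{See} conjectured that for monadic second-order logic there is no other. Courcelle and Oum~\cite{CO} proved this for the extension of that logic by parity, and the conjecture itself has been verified for a number of graph classes~\cite{Cou,DS}; for its present state see~\cite[Section~10]{Sie}. These proofs use set quantifiers to follow long paths and to check that they form a grid. A first-order sentence can do neither. For first-order logic, undecidability is known for the hereditary classes that are monadically independent, since they interpret all graphs~\cite{BL,DMT}. This leaves out all monadically dependent classes, for instance all classes of bounded degree. So there is a third question.
\begin{itemize}
\item \textit{Is bounded clique-width the only cause of decidability for first-order logic as well?}
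\end{itemize}

We answer the three questions for all \emph{edge-stable} theories, those in which no predicate letter has the order property. They include all universal theories of partial functions and equivalence relations, of graphs without some complete bipartite subgraph, and of line graphs. Theorem~\ref{th:main} says the following.
\begin{quote}
\textit{Let $\Gamma$ be a finitely axiomatized edge-stable universal theory of unary and binary predicates. The theory of its finite models is decidable if they have bounded clique-width. Otherwise it is $\Pi^0_1$-complete with three variables and without equality.}
\end{quote}
Hence, over such a theory, all logics between the three-variable equality-free fragment and monadic second-order logic are decidable or undecidable together. We do not settle the case of theories that are not edge-stable, and our undecidability result concerns finite models only.

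\subsection{Short explanation of the technical part}

We use two sources of undecidability. The first is familiar: definable \emph{tori}, on which a domino problem can be described. The second is a \emph{tube}, a long row of blocks crossed by many disjoint paths. The paths may be arbitrarily long and may wander back and forth, so they do not form a definable grid. But in a finite structure the flow along such paths is conserved, and this lets a first-order sentence simulate a counter machine.

The main work is to find tori or tubes when the clique-width is unbounded. Finite axiomatizability means that a structure is a model as soon as its small pieces look right. We can therefore build new models from old ones by taking coverings and by cutting and pasting paths. If this produces neither tori nor tubes, then the models are coarsely tree-like, and their connectivity is carried by paths with a definable successor relation. A large well-linked set then forces many such paths through one long branch, which gives a tube after all.

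Several tools are borrowed. Well-linked sets are due to Oum and Seymour~\cite{OS}; they were recently used together with flips to bound clique-width in~\cite{DuMT}. The passage between flips and types over a model follows the model-theoretic treatment of the Flipper game~\cite{Flip}. Our tame sets are those with low shrub-depth colorings for pairs of colors, and the graph of hubs resembles the sparsification in~\cite{SBE}. Lemma~\ref{lem:theta} is a version of the layering argument for cacti~\cite{Che,FP}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions, the decidable case, the two reductions, and two lemmas on graphs. Section~\ref{sec:structure} describes the models of a theory that defines neither tori nor tubes. In Section~\ref{sec:main} we show that such a theory has bounded clique-width and obtain the dichotomy. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} lists the results and the remaining questions.

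\section{Preliminary constructions}\label{sec:prelim}

\subsection{Syntax and semantics}

Let $\LL$ be a finite set of unary and binary predicate letters, and let $\LL^+$ be $\LL$ with countably many new unary letters. Throughout, $\Gamma$ is a finite set of universal $\LL$-sentences, which may contain equality. Fix $q\geq2$ such that each of them has at most $q$ quantifiers. Then a structure is a model of $\Gamma$ exactly when all its substructures with at most $q$ elements are. Let $\Gfin$ be the set of $\LL^+$-sentences true in all finite models of $\Gamma$, and $\Qfin$ the set of those true in all finite structures.

We call $\Gamma$ \emph{edge-stable} if, for some $n$, there is no binary letter $P$ and no model of $\Gamma$ with elements $a_1,\dots,a_n,b_1,\dots,b_n$ such that $P(a_i,b_j)$ holds exactly when $i\leq j$.

The \emph{type} $\tp(a,b)$ of a pair is the set of those formulas $P(x,y)$ and $P(y,x)$, with $P$ a binary letter, that are true of $(a,b)$. We write $\tp(b,a)=\tp(a,b)^{-1}$. An $\LL$-structure is specified by the atomic formulas true of each single element and by the types of the pairs of distinct elements.

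A formula is \emph{admissible} if it is an $\LL^+$-formula without equality whose variables are among $x,y,z$. Binary relations defined by admissible formulas are closed under Boolean operations, converse, and composition. We say that $\Gamma$ has the \emph{Trakhtenbrot property} if there are a $\Sigma^0_1$-complete set $\mathbb X$ and a computable sequence of admissible sentences $\varphi_n$ such that
\begin{itemize}
\item if $n\in\mathbb X$, then $\varphi_n$ holds in some finite model of $\Gamma$;
\item if $n\notin\mathbb X$, then $\varphi_n$ holds in no finite structure.
\end{itemize}

\begin{lemma}\label{lem:eq}
In this definition, the sentences $\varphi_n$ may be allowed to contain positive occurrences of equality.
\end{lemma}

\begin{proof}
Let $u\equiv v$ be the admissible formula saying that $u$ and $v$ satisfy the same unary letters of $\varphi_n$ and that $\tp(u,w)=\tp(v,w)$ for all $w$. Replace $=$ by $\equiv$. By positivity, every model of the old sentence satisfies the new one. Conversely, $\equiv$ is a congruence, and the quotient of a model of the new sentence satisfies the old one.
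\end{proof}

\subsection{Clique-width and well-linked sets}

A \emph{decomposition} of a finite or countable structure $V$ is a binary tree of non-empty subsets of $V$ with root $V$, in which every singleton is a leaf and every other node is partitioned by its two children. Its \emph{width} is the largest number of atomic types over $V\setminus A$ realized in a node $A$. A class of finite structures has \emph{bounded clique-width} if its members have decompositions of bounded width. This is equivalent to the usual definitions~\cite{CE,OS}. The next two lemmas are essentially known.

\begin{lemma}\label{lem:dec}
If the finite (respectively, countable) models of $\Gamma$ have decompositions of bounded width, then their monadic second-order theory is decidable.
\end{lemma}

\begin{proof}
Number the types at each node. Mark an inner node with the maps sending the numbers of its children to its own numbers, and with the table giving $\tp(a,b)$ from the numbers of $a$ and $b$ in the two children. Mark a leaf with the atomic formulas true of its element. Finitely many marks occur, and a fixed monadic second-order interpretation recovers the structure from the marked tree. So $\varphi$ holds in a finite (countable) model of $\Gamma$ exactly when some finite (arbitrary) marked binary tree interprets a model of $\Gamma\cup\{\varphi\}$. This is decidable by Rabin's theorem~\cite{Rab}.
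\end{proof}

For $A\subseteq V$, let $\rk A$ be the rank over the two-element field of the following matrix. Its rows are the elements $a\in A$, its columns are the pairs $(b,\tau)$ with $b\notin A$ and $\tau$ a type, and the entry is $1$ exactly when $\tp(a,b)=\tau$. The usual rank inequality for submatrices gives $\rk(A\cup B)+\rk(A\cap B)\leq\rk A+\rk B$. A finite set $W$ is \emph{well-linked} if, for every $A\subseteq V$,
\[
\max\{\rk A,\rk(V\setminus A)\}\ \geq\ \min\{|W\cap A|,|W\setminus A|\}.
\]

\begin{lemma}[cf.~\cite{OS}]\label{lem:wl}
If the well-linked sets in the finite models of $\Gamma$ have bounded size, then the finite and countable models of $\Gamma$ have decompositions of bounded width.
\end{lemma}

\begin{proof}
Let $w$ exceed the bound and the number of types. By K\H{o}nig's lemma, a set well-linked in a countable structure is well-linked in a finite substructure. So a model $V\subseteq\mathbb N$ has no well-linked set of size $w$. Put $\mu(A)=\rk(V\setminus A)$. Starting from $V$, we split each non-singleton node while keeping $\mu\leq w$.

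If $\mu(A)<w$, split off the least element of $A$. If $\mu(A)=w$, choose a set $W\subseteq V\setminus A$ of $w$ independent rows, and a set $Z$ showing that $W$ is not well-linked. Then $\rk(Z\setminus A)\geq|W\cap Z|>\rk Z$, so
\[
\mu(A\setminus Z)\leq w+\rk Z-\rk(Z\setminus A)<w.
\]
By symmetry, $\mu(A\cap Z)<w$. Both sets thus differ from $A$, and we take them as its children. Along a branch, at least every second step removes the least element, so every element reaches a leaf. The bound on $\mu$ bounds the width.
\end{proof}

\subsection{Tori}

We say that $\Gamma$ \emph{defines tori} if there are admissible formulas $\delta(x)$, $H(x,y)$, $V(x,y)$ which, for every $m\geq2$, define in some finite $\LL^+$-model of $\Gamma$ a copy of $\ZZ_m^2$ with its two unit shifts.

\begin{lemma}\label{lem:tori}
If $\Gamma$ defines tori, then it has the Trakhtenbrot property.
\end{lemma}

\begin{proof}
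It is $\Sigma^0_1$-complete whether a finite set of tile types tiles some torus $\ZZ_m^2$~\cite{GK,Jea}. Consider the sentence saying that $\delta$ is non-empty, that $H$ and $V$ are commuting functions on $\delta$, and that new unary letters assign matching tile types to the elements of $\delta$. It can be written with three variables and positive equality. A tiling of a torus makes it true in a finite model of $\Gamma$. Conversely, in a finite model of the sentence choose $m$ such that $H^m$ and $V^m$ are idempotent, and choose $a$ in the image of $H^mV^m$. Then the tile types of the elements $H^iV^j(a)$ tile $\ZZ_m^2$.
\end{proof}

\subsection{Tubes}

A \emph{tube} is a structure with a set of \emph{centers} and binary relations $\rightsquigarrow$, $\Next$, $\Step$ such that:
\begin{itemize}
\item[(T1)] if $x\rightsquigarrow y$ and $x\rightsquigarrow y'$, then $y$ and $y'$ have a common $\rightsquigarrow$-successor;
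\item[(T2)] every center is its own unique $\rightsquigarrow$-successor, and $\Next$ is a partial injection on the centers;
\item[(T3)] $\Step$ is a partial injection; if $\Step(x,y)$, then either some element is reachable from each of $x,y$ by one or two $\rightsquigarrow$-moves, or $x\rightsquigarrow c$ and $y\rightsquigarrow c'$ for centers with $\Next(c,c')$ or $\Next(c',c)$.
\end{itemize}
By (T1), the relation $\rightsquigarrow$ is confluent. So at most one center $\pi(x)$ is reachable from $x$, and $x\rightsquigarrow y$ implies that $\pi(x)$ and $\pi(y)$ are equal or both undefined. Consequently, a $\Step$-edge along which $\pi$ changes satisfies the second alternative of (T3).

An \emph{$(m,n)$-tube} is a tube whose centers form a $\Next$-path $c_0,\dots,c_m$ and in which $\Step$ consists of $n$ disjoint paths, each leading from $\pi^{-1}(c_0)$ to $\pi^{-1}(c_m)$. We say that $\Gamma$ \emph{defines tubes} if four fixed admissible formulas define, for all $m,n\geq1$, an $(m,n)$-tube in some finite $\LL^+$-model of $\Gamma$.

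\begin{lemma}\label{lem:tubes}
If $\Gamma$ defines tubes, then it has the Trakhtenbrot property.
\end{lemma}

\begin{proof}
A \emph{program} is a finite non-deterministic automaton whose transitions carry instructions $\mathit{inc}_k$, $\mathit{dec}_k$, $\mathit{zero}_k$, for $k=1,2,3$. Its counters are integers, initially $0$. A \emph{run} is a path from the initial to the final state on which counter $k$ is $0$ at each $\mathit{zero}_k$.

Halting of two-counter machines started on empty counters is $\Sigma^0_1$-complete~\cite{Min}. Turn such a machine into a program by guessing the outcome of every test and following every $\mathit{dec}_k$ with
\[
(\mathit{dec}_k\,\mathit{inc}_3)^*\ \mathit{zero}_k\ (\mathit{inc}_k\,\mathit{dec}_3)^*\ \mathit{zero}_3 .
\]
This block can be passed only if counter $k$ is non-negative, and it restores the counters. Let the program also empty the counters at the end. It has a run exactly when the machine halts. Moreover, in a run the counters stay non-negative and end at $0$.

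Use new unary letters to assign transitions to centers. Take three more letters $U_k$, and let $S_k$ consist of the $\Step$-edges whose tail satisfies $U_k$. A \emph{source} of $S_k$ has an outgoing but no incoming $S_k$-edge, and \emph{sinks} are defined dually. Our sentence asserts (T1)--(T3) and the following.
\begin{itemize}
\item Each center carries one transition, and $\Next$-consecutive transitions fit. Some center without a $\Next$-predecessor starts in the initial state. Every center without a $\Next$-successor ends in the final state.
\item Every source of $S_k$ has a center as a $\rightsquigarrow$-successor. A center is the successor of exactly one source of $S_k$ if it carries $\mathit{inc}_k$, and of none otherwise. The same holds for sinks and $\mathit{dec}_k$.
\item If $c$ carries $\mathit{zero}_k$, $\Next(c,c')$, $x\rightsquigarrow c$, and $y\rightsquigarrow c'$, then no $S_k$-edge joins $x$ and $y$ in either direction.
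\end{itemize}
All this can be written with three variables and positive equality.

Suppose the sentence has a finite model. The initial center begins a finite maximal $\Next$-path $c_0,\dots,c_m$. Let $V_j=\pi^{-1}\{c_0,\dots,c_j\}$. The value of counter $k$ after the transition of $c_j$ is the number of sources of $S_k$ in $V_j$ minus the number of its sinks in $V_j$. By finiteness, this is the number of $S_k$-edges leaving $V_j$ minus the number entering it. By (T3), these edges join $\rightsquigarrow$-predecessors of $c_j$ and of $c_{j+1}$. So the value is $0$ whenever $c_j$ carries $\mathit{zero}_k$, and we have a run.

Conversely, take a run with steps $0,\dots,m$ and an $(m,m)$-tube. Match the increments of each counter bijectively with later decrements, and reserve a separate $\Step$-path for each matched pair of steps $i<j$. On this path take the first element with $\pi=c_j$ and the last element before it with $\pi=c_i$, and put the segment between them into the appropriate $S_k$. Its ends have the successors $c_i$ and $c_j$, and on it $\pi$ stays between $c_i$ and $c_j$. No step between $i$ and $j$ is a zero test of this counter, so the sentence holds.
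\end{proof}

\subsection{Graphs without double handles}\label{sec:slim}

A \emph{handle} of a graph is an edge lying on no cycle of length at most $q$. For example, if $q$ vertices of degree two form an induced path, then its edges are handles. A \emph{double handle} is a graph with two distinct handles that is still connected when both are removed. A graph is \emph{slim} if none of its induced subgraphs is a double handle.

Let $Q$ be a finite connected slim graph with a root. The \emph{level} $\ell(x)$ is the distance of $x$ from the root. The \emph{ancestors} of $x$ are the vertices on the shortest paths from the root to $x$. Two vertices of level $d$ are \emph{cousins} if they lie in one component of $\{x:\ell(x)\geq d\}$. Put
\[
t=3q+9,\qquad r=2t+1 .
\]
A \emph{stem} of a vertex of level $d$ is a path descending from it to level $d-t$ in $t$ steps. Its \emph{inner} vertices are the $t-3$ vertices of levels $d-t+2,\dots,d-2$. Two vertices of the same level at distance greater than $r$ have stems, and their stems are disjoint and not joined by an edge.

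\begin{lemma}\label{lem:theta}
No three cousins have pairwise distances greater than $r$. Hence every set of cousins is covered by two balls of radius $r$.
\end{lemma}

\begin{proof}
Given three such cousins of level $d$, take their stems, their component in $\{\ell\geq d\}$, and $\{\ell\leq d-t\}$. In the subgraph induced on the union, the inner vertices of the stems have degree two. Edges in the middle of two of the stems make it a double handle.
\end{proof}

Call $u$ an \emph{$s$-fork} if, for some $v$ of the same level with $\dist(u,v)>r$, a path of length at most $s$ joins $u$ to $v$ without going below this level.

\begin{lemma}\label{lem:fork}
Any two $s$-forks are at distance at most $2s+r$.
\end{lemma}

\begin{proof}
Suppose that $s$-forks $u,u'$ of levels $d\leq d'$ are further apart. Let $v,v'$ and paths $P,P'$ be as in the definition, and choose stems of the four vertices. The union of $P$ with the stems of $u,v$ is disjoint from, and not adjacent to, the union of $P'$ with the stems of $u',v'$. Let $\Theta_1$ be the first union together with $\{\ell\leq d-t\}$. Prolong the stems of $u'$ and $v'$ towards the root just until their lowest vertices lie in $\Theta_1$ or have a neighbor there. Let $\Theta$ be induced on $\Theta_1$, $P'$, and the two prolonged stems.

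The inner vertices of the stem of $u'$ have degree two in $\Theta$, so they span a handle. The inner vertices of the stem of $u$ can gain new neighbors only from the last vertices of the two prolonged stems. Each of these two is adjacent to vertices of at most three consecutive levels. So $(t-9)/3=q$ consecutive inner vertices keep degree two, and they span a second handle. The stems of $v$ and $v'$ and the prolongations keep $\Theta$ connected when both handles are removed, a contradiction.
\end{proof}

\section{Theories without tori and tubes}\label{sec:structure}

In this section, and until Section~\ref{sec:dichotomy}, we assume that \emph{$\Gamma$ is edge-stable and defines neither tori nor tubes}.

\subsection{Internal models and flips}

Let $\UU$ be an $\aleph_1$-saturated elementary extension of the structure of hereditarily finite sets. Its elements are called \emph{internal}. Theorems about finite objects apply to internal ones. Conversely, if some internal object has a first-order property with standard parameters, then so does a finite object; we call this \emph{transfer}. The word ``finite'' keeps its ordinary meaning, and \emph{bounded} means bounded by a standard number. An internal numerical function with only standard values is bounded.

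Fix an internal model $G$ of $\Gamma$ and a countable $\UU_0\prec\UU$ containing $G$. Let $M$ consist of the elements of $G$ that lie in $\UU_0$. Then $M\prec G$ as $\LL$-structures, and every non-empty subset of $G$ belonging to $\UU_0$ meets $M$.

A \emph{flip} of an internal set $X\subseteq G$ is given by an internal coloring $\chi$ of $X$ with finitely many colors and a \emph{table} $\beta$, which assigns types to pairs of colors so that $\beta(d,c)=\beta(c,d)^{-1}$. We regard the flip as the graph in which distinct $a,b$ are adjacent when $\tp(a,b)\neq\beta(\chi(a),\chi(b))$. The same rule turns any structure with these colors into a graph. We write $B_1(Z)$ for $Z$ together with its neighbors. A \emph{piece} of a graph is a connected set of at most $q$ vertices.

\begin{lemma}\label{lem:Z}
For every flip $F$ of an internal set $X$ there is a finite $Z\subseteq X$ such that $F-B_1(Z)$ is slim.
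\end{lemma}

\begin{proof}
Pieces, as colored structures, have finitely many isomorphism types. Call such a type \emph{frequent} if it occurs outside $B_1(Z)$ for every finite $Z$. Choose a finite $Z$ such that only frequent types occur outside $B_1(Z)$.

A finite colored structure with only frequent pieces is a model of $\Gamma$. Indeed, a subset of size at most $q$ splits into pieces. These can be embedded in $X$ one at a time, each avoiding the previous images and their neighbors, and this embeds the subset in $G$.

If $F-B_1(Z)$ is not slim, then by transfer there is a finite colored structure $\Theta$ with only frequent pieces whose graph is a double handle. Let $u_1v_1$ and $u_2v_2$ be its handles. On $\Theta\times\ZZ_m^2$, join $(u_1,i)$ to $(v_1,i+(1,0))$, join $(u_2,i)$ to $(v_2,i+(0,1))$, and join $(u,i)$ to $(v,i)$ for every other edge $uv$. Elements and joined pairs inherit their colors and atomic formulas from $\Theta$. All other pairs receive the type given by the table.

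The resulting graph covers $\Theta$. No cycle inside a piece of $\Theta$ uses a handle, so the covering is trivial over each piece. Thus all its pieces are frequent, and it is a model of $\Gamma$. Name each fiber by a unary letter. The matching over any edge of $\Theta$ is then defined by an admissible formula. Fix $o\in\Theta$ and, for each of the two handles, a closed walk at $o$ that passes it once in the given direction and avoids the other. Composing the matchings along these walks defines the two shifts on the fiber of $o$. So $\Gamma$ defines tori, a contradiction.
\end{proof}

\subsection{Labels and links}

The \emph{label} $\lambda_a$ of $a\in G\setminus M$ is its atomic type over $M$. Since $\Gamma$ is edge-stable, the atomic formulas are stable in $G$. We use two basic facts of local stability theory~\cite[Chapter~1, Lemmas~2.2 and~2.8]{Pil}.
\begin{itemize}
\item \emph{Definability.} For each label $\lambda=\lambda_a$ there is a finite $S\subseteq M$ such that $\tp(a,b)$, for $b\in M$, depends only on the atomic type of $b$ over $S$. We say that $S$ \emph{defines} $\lambda$. As $M\prec G$, this rule assigns a type $\hat\lambda(b)$ to every $b\in G$, independently of the choice of $S$.
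\item \emph{Symmetry.} For $a,b\in G\setminus M$ we have $\hat\lambda_a(b)=\hat\lambda_b(a)^{-1}$.
\end{itemize}
For $a,b\notin M$, the type $\hat\lambda_a(b)$ depends only on the two labels; we denote it by $\gamma(\lambda_a,\lambda_b)$. Distinct $a,b\in G\setminus M$ are \emph{linked} if $\tp(a,b)\neq\gamma(\lambda_a,\lambda_b)$. The links form a graph on $G\setminus M$, which need not be internal.

Let $\Lambda$ be a finite set of labels. Choose a finite $S\subseteq M$ that defines all of them and over which they differ. Color the elements of $G$ by their atomic types over $S$, and call the restrictions of the labels in $\Lambda$ \emph{proper} colors. For the color of $\lambda\in\Lambda$ and the color of any $b$, let the table give $\hat\lambda(b)$. By symmetry this can be completed to a table, and we obtain a flip $F_\Lambda\in\UU_0$ of $G$. By construction:
\begin{itemize}
\item[(F1)] if $\lambda_a\in\Lambda$, then the neighbors of $a$ in $F_\Lambda$ are exactly the elements of $G\setminus M$ linked to $a$;
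\item[(F2)] if $a\notin M$ has a proper color and no neighbor in $M$, then $\lambda_a\in\Lambda$.
\end{itemize}

Links can be defined by the same rule in any $\LL$-structure whose elements are assigned labels. A finite labeled structure is \emph{legal} if every piece of its link graph is isomorphic, with its labels, to a subset of $G\setminus M$. Legal structures are closed under disjoint unions without new links.

\begin{lemma}\label{lem:legal}
Let $A$ be legal and $K\subseteq M$ finite. Then $K\cup A$, with the types between $A$ and $K$ given by the labels, is a model of $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $|A|\leq q$ and that $K$ defines the labels of $A$. Identify each component $A_1,\dots,A_k$ of $A$ with a subset of $G\setminus M$. Using $M\prec G$, choose successively a copy $A_i'\subseteq M$ of $A_i$ with the same atomic type over $K\cup A_1'\cup\dots\cup A_{i-1}'$. For $a\in A_i$ and $b\in A_j$ with $j<i$ we get
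\[
\tp(a',b')=\hat\lambda_a(b')=\gamma(\lambda_a,\lambda_b),
\]
because $b'$ and $b$ have the same atomic type over $K$. So $K\cup A$ embeds in $M$.
\end{proof}

A \emph{legal path} is a legal structure whose link graph is a path. Two labels are \emph{joined} if they label the ends of some legal path.

\begin{lemma}\label{lem:joined}
Every set of pairwise joined labels is finite.
\end{lemma}

\begin{proof}
Let $A$ be a disjoint union of legal paths. Add a set $R$ of isolated elements, one for each label of $A$, and a finite $K\subseteq M$ over which these labels differ. By Lemma~\ref{lem:legal} we get a model of $\Gamma$. Name $A$, $R$, $K$, and the positions on the paths modulo $3$ by unary letters. Equality of labels, written $x\approx y$, is defined by an admissible formula quantifying over $K$. Distinct $x,y\in A$ are linked exactly when
\[
\exists z\,\bigl(R(z)\wedge z\approx x\wedge\tp(z,y)\neq\tp(x,y)\bigr).
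\]
So the successor relation of the paths is defined by a fixed admissible formula.

Suppose that $\Lambda$ is an infinite set of pairwise joined labels. Consider shortest legal paths between its members.

Assume that their lengths are bounded. Index $m^2$ labels from $\Lambda$ by $\ZZ_m^2$, and let $A$ contain one such path for each horizontal and each vertical edge of the torus. Mark the ends of the paths, and the kind of each path, by unary letters. Composing $\approx$ with boundedly many successor steps defines the two shifts on the corresponding $m^2$ elements of $R$. So $\Gamma$ defines tori.

Assume that the lengths are unbounded. A legal path is determined by its labels and the types of its consecutive pairs. Call these data for $q$ consecutive elements a \emph{window}. If a window occurred twice, we could identify the two occurrences and drop the part between them. This creates no new window and keeps the end labels. Hence the windows of a shortest legal path are distinct.

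Let $A$ consist of $n+1$ copies of a shortest legal path of length at least $m+q$, and record the type of each link by a unary letter on its first element. Use the elements in positions $0,\dots,m$ only. Those of the first copy are the centers. Let $\Next$ be the successor on the first copy and $\Step$ the successor on the others. Let $x\rightsquigarrow c$ mean that $c$ is a center and that equal windows start at $x$ and at $c$. These admissible definitions give an $(m,n)$-tube. Both cases contradict our assumption.
\end{proof}

A \emph{cut} of an internal set $U$ is a partition of $U$ into two internal sets. It is \emph{thin} if there is an internal coloring with finitely many colors such that the type of a pair taken from the first and the second side depends only on the two colors.

\begin{lemma}\label{lem:link}
Let $a$ and $b$ be linked.
\begin{itemize}
\item[(i)] In every flip $F\in\UU_0$ of $G$, their distance is at most $3$.
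\item[(ii)] If $a,b\in U\in\UU_0$, then no thin cut of $U$ belonging to $\UU_0$ separates them.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ define both labels, and put $\tau=\gamma(\lambda_a,\lambda_b)\neq\tp(a,b)$.

(i) Choose $b^*\in M$ with the color of $b$ and its atomic type over $S$. Then choose $a^*\in M$ with the color of $a$ and its atomic type over $S\cup\{b^*\}$. We have $\tp(a,b^*)=\tp(a^*,b^*)=\tp(a^*,b)=\tau$. If $ab$ is not an edge, then the table gives $\tp(a,b)$ for these colors, so $a,b^*,a^*,b$ is a path.

(ii) The coloring witnessing thinness can be taken in $\UU_0$. Choose $b^*\in M$ with the side, the color, and the atomic type over $S$ of $b$. Then $\tp(a,b)=\tp(a,b^*)=\tau$, a contradiction.
\end{proof}

\subsection{Tame sets}

An internal set has \emph{$k$-depth} $0$ if it has at most one element. It has $k$-depth at most $d+1$ if it has a flip with at most $k$ colors all of whose components have $k$-depth at most $d$. It is \emph{$k$-shallow} if its $k$-depth is at most $k$. It is \emph{$k$-tame} if it has an internal coloring with $k$ colors in which the union of any two color classes is $k$-shallow. These properties are internal, monotone in $k$, and inherited by subsets. \emph{Shallow} and \emph{tame} mean that they hold for some standard $k$.

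\begin{lemma}\label{lem:local}
Let $X\subseteq G$ be internal and not tame, and let $F$ be a flip of $G$. Then some internal subset of $X$ of bounded diameter in $F$ is not tame.
\end{lemma}

\begin{proof}
Restrict $F$ to $X$ and take $Z$ from Lemma~\ref{lem:Z}. Choose a root in each component of $X\setminus B_1(Z)$. For $e=0,1,2$, let $X^e$ consist of $B_1(Z)$ and of the other elements whose level is not $e$ modulo $3$.

A component of $X^e\setminus B_1(Z)$ occupies at most two consecutive levels. Its vertices on the lower level are cousins, and its other vertices are adjacent to these. By Lemma~\ref{lem:theta} it is covered by two balls of radius $r+1$, so its diameter in $F$ is at most $4r+5$. A component of $X^e$ that meets $B_1(Z)$ is therefore covered by the finitely many balls of radius $4r+7$ around $Z$. Thus all components of the sets $X^e$ have bounded diameter in $F$.

Suppose they are all tame. Then they are $k$-tame for a single standard $k$. Color $x\in X$ by the set of those $e$ with $x\in X^e$, together with its colors in the corresponding components. Every element misses at most one $X^e$, so any two color classes lie in a common $X^e$. Their union meets each component of $X^e$ in a $k$-shallow set, and so $F$ shows that the union is shallow. Hence $X$ is tame, a contradiction.
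\end{proof}

\begin{lemma}\label{lem:tame}
The model $G$ is tame.
\end{lemma}

\begin{proof}
Suppose not. List the flips of $G$ in $\UU_0$ as $F_1,F_2,\dots$ By Lemma~\ref{lem:local} there are non-tame sets $G\supseteq X_1\supseteq X_2\supseteq\cdots$ such that $X_i$ has bounded diameter in $F_i$. They can be taken in $\UU_0$: among the subsets obeying the bound on the diameter, choose one for which the least $k$ making it $k$-tame is largest. All $X_i$ are infinite, so by saturation they have a common element $x\notin M$.

Let $K$ be the set of elements at finite distance from $x$ in the link graph. A shortest link path is legal, so the set $\Lambda$ of labels in $K$ is finite by Lemma~\ref{lem:joined}. Let $F_\Lambda=F_i$. By (F1), all elements at finite distance from $x$ in $F_i$ lie in $K$. Hence $X_i\subseteq K$. But $X_i$ meets $M$ and $K$ does not.
\end{proof}

\begin{lemma}\label{lem:paths}
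In a flip of a shallow set, every internal induced path is finite.
\end{lemma}

\begin{proof}
We use induction on the $k$-depth. Let $P$ be an infinite internal induced path in a flip $F$, and let $F'$ be the flip from the definition of depth. Give each vertex of $P$ the pair of its colors in $F$ and $F'$. Finitely many vertices have a pair that occurs only finitely often on $P$; let $P'$ be an infinite subpath avoiding them.

Let $u,v$ be consecutive on $P'$ and not adjacent in $F'$. Then the two tables disagree on the colors of $u$ and $v$. Choose $u^*,v^*$ on $P$ with the same color pairs as $u,v$, far along $P$ from $u$, $v$, and each other. The pairs $uv^*$, $v^*u^*$, $u^*v$ are non-edges of $F$ and therefore edges of $F'$. So $P'$ lies in one component of $F'$, contrary to the induction hypothesis.
\end{proof}

\subsection{Definable paths}\label{sec:hubs}

Let $U\subseteq G$ and a flip $F$ of $G$ belong to $\UU_0$. The following choices are made in $\UU_0$. Take a coloring showing that $U$ is $k$-tame. For each pair of colors, possibly equal, let $V$ be the union of the two classes, and form a sequence of partitions of $V$. Partition $0$ is $\{V\}$. Partition $1$ consists of the components of $F$ restricted to $V$. After that, split each class into the components of the flip witnessing its depth, until partition $k+1$ consists of singletons.

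The classes of all these partitions are the \emph{hubs of $(U,F)$}. Each hub has an \emph{index}, consisting of the pair of colors and the number of the partition; hubs with different indices count as different. There are finitely many indices. Apart from the finitely many \emph{top} hubs $V$, every hub is a component of the flip of its parent. By Lemma~\ref{lem:paths}, all these components have diameter at most some standard $h\geq1$. A \emph{chain} is a path in the incidence graph of elements and hubs that starts and ends with an element.

\begin{lemma}\label{lem:hubs}
The hubs have the following properties.
\begin{itemize}
\item[(i)] In an internal expansion of $G$ by finitely many unary letters, there is for each index an admissible formula which holds of distinct $x,y$ exactly when they lie in one hub of that index.
\item[(ii)] Every hub other than a top one has diameter at most $h$ in the restriction of $F$ to $U$.
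\item[(iii)] If a hub is not in $\UU_0$, then any two of its elements are connected by a path of at most $h$ links.
\item[(iv)] If no thin cut of $U$ separates disjoint internal sets $A,B\subseteq U$, then there is an infinite internal family of pairwise disjoint chains from $A$ to $B$ avoiding the top hubs.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each index, let unary letters record whether an element lies in a hub of this index, its color in the flip of that hub, and the table of that flip. Given the formula for the parent hubs, we can define the edges of their flips, and then the walks of length at most $h$.

(ii) Such a hub is contained in a class of partition $1$.

(iii) Among the hub and the hubs above it in its sequence, let $K$ be the highest one not in $\UU_0$. Its parent $X$ and the flip of $X$ are in $\UU_0$. An element of $K\cap M$ would determine $K$, so $K\cap M=\varnothing$. Let $ab$ be an edge of this flip in $K$. Choose $b^*\in X\cap M$ with the color of $b$ and with its atomic type over a set defining $\lambda_a$. As $b^*\notin K$, it is not adjacent to $a$. So $\hat\lambda_a(b)=\tp(a,b^*)\neq\tp(a,b)$, and $ab$ is a link.

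(iv) Otherwise, by Menger's theorem, a finite set $T$ of elements and hubs meets all chains from $A$ to $B$. Let $A'$ consist of $A$ and the elements reachable from $A$ by chains avoiding $T$. Then $A'\cap B=\varnothing$. A hub meeting both $A'$ and $U\setminus A'$ belongs to $T$ or contains an element of $T$, so there are finitely many such hubs. Refine the coloring of $U$ by recording membership in these hubs and the colors in their flips.

Let $u\in A'$ and $v\in U\setminus A'$. In the sequence for their pair of colors, take the last hub containing both. It is determined by their refined colors, and $u,v$ lie in different components of its flip. So $\tp(u,v)$ is given by the table of this flip. Thus the cut $(A',U\setminus A')$ is thin.
\end{proof}

\section{The Trakhtenbrot theorem and clique-width}\label{sec:main}

We keep the assumptions of Section~\ref{sec:structure}. Suppose, for a contradiction, that the finite models of $\Gamma$ contain arbitrarily large well-linked sets. Then we may choose $G$ with an infinite internal well-linked set $W$, and $\UU_0$ containing both. A thin cut has bounded rank on both sides. Hence \emph{no thin cut of $G$ has infinitely many elements of $W$ on each side}.

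\subsection{Distant balls that cannot be separated}

Given a flip, call an element \emph{near $M$} if it is at finite distance from some element of $M$.

\begin{lemma}\label{lem:x}
There are $x\in G\setminus M$ and a standard $h$ with the following property. For every flip $F\in\UU_0$ of $G$ there is an internal sequence $x=a_0,\dots,a_l$ such that $a_l$ is near $M$ in $F$ and consecutive terms are connected by paths of at most $h$ links.
\end{lemma}

\begin{proof}
Take the hubs of $G$, for any fixed flip in $\UU_0$, and their constant $h$. List the flips of $G$ in $\UU_0$ as $F_0,F_1,\dots$ We construct infinite sets $W=X_0\supseteq X_1\supseteq\cdots$ in $\UU_0$.

Let $X=X_i$ and $F=F_i$. First we find $Y\in\UU_0$, consisting of elements near $M$, such that each component of $F-Y$ contains at most half of $X$. Start with $B_1(Z)$, where $Z\subseteq M$ is given by Lemma~\ref{lem:Z} and elementarity. If some component $Q$ of the rest contains more than half of $X$, root it and take the largest $d$ for which a component $K$ of $\{\ell\geq d\}$ contains more than half of $X$. Add to $Y$ the vertices of level $d$ in $K$. By Lemma~\ref{lem:theta} they lie in two balls of radius $r$, whose centers can be taken in $M$. Every component of $Q\setminus Y$ is disjoint from $K$ or is a component of $\{\ell\geq d+1\}$, so $Y$ is as required.

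If $X\cap Y$ is infinite, put $X_{i+1}=X\cap Y$. Otherwise the components of $F-Y$ can be grouped into two internal sets $G_1,G_2$, each containing infinitely many elements of $X$. Suppose that a thin cut $(A,G\setminus A)$ had $X\setminus Y\subseteq A$ and $A\cap Y=\varnothing$. Since the table of $F$ gives the types between $G_1$ and $G_2$, the set $A\cap G_1$ would also be a side of a thin cut. This contradicts the choice of $W$. By Lemma~\ref{lem:hubs}(iv), a largest family of disjoint chains from $X\setminus Y$ to $Y$ is infinite. Take one in $\UU_0$, and let $X_{i+1}$ be the set of first elements of its chains.

By saturation, some $x\notin M$ lies in all $X_i$. At stage $i$, either $x\in Y$, or $x$ starts a chain of the chosen family. No hub of this chain is in $\UU_0$, because it would determine the chain and hence $x$. So Lemma~\ref{lem:hubs}(iii) applies to the consecutive elements of the chain.
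\end{proof}

\begin{lemma}\label{lem:balls}
There are a flip $F\in\UU_0$ of $G$, a connected slim induced subgraph $Q\in\UU_0$ of $F$, an element $z\in Q$, and a standard $e$ such that the following holds. For every standard $D$ there is $z'\in Q$ at distance greater than $D$ from $z$ such that no thin cut of $Q$ separates the balls of radius $e$ in $Q$ around $z$ and $z'$.
\end{lemma}

\begin{proof}
Take $x$ and $h$ from Lemma~\ref{lem:x}. Let $C$ be the set of elements reachable from $x$ by internal walks that consist of links and carry only finitely many labels.

The labels of any $u,v\in C$ are joined. Indeed, $u$ and $v$ lie on one such walk, with a finite set of labels $\Lambda'$. On its vertex set, the links are the edges of $F_{\Lambda'}$ and the labels are determined by the colors. So this set contains an internal induced path from $u$ to $v$. By transfer there is a finite colored path with the same end colors, all of whose pieces occur in the internal path. Labeled according to its colors, it is legal.

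By Lemma~\ref{lem:joined}, the set $\Lambda$ of labels in $C$ is finite. Put $F=F_\Lambda$. By (F1), the set $C$ is closed under taking neighbors in $F$, so no element of $C$ is near $M$.

Every internal walk in $F$ from $x$ to an element outside $C$ has a vertex with a neighbor in $M$. Suppose not. Then the walk avoids $M$. Stop it at its first vertex of improper color, if there is one. By (F2), all earlier vertices have labels in $\Lambda$, and by (F1) the edges up to this point are links. So the stopped walk lies in $C$. In particular, it has no vertex of improper color, and therefore it is the whole walk, a contradiction.

Now take the sequence $a_0,\dots,a_l$ for $F$, and put $e=3h+1$. By Lemma~\ref{lem:link}(i), consecutive terms are at distance at most $3h$ in $F$. Filling the gaps with shortest paths and applying the previous paragraph, we obtain:
\begin{equation}\label{eq:near}
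\text{if $a_p$ is near $M$, then some $a_{p'}$ with $p'\leq p$ is within distance $e$ of an element of $M$.}
\end{equation}

Take $Z\subseteq M$ from Lemma~\ref{lem:Z}, and add to it an element of $M$ at finite distance from $a_l$. Choose a standard $D_0\geq e+1$ with $\dist(a_l,Z)\leq D_0$, and let $p$ be least with $\dist(a_p,Z)\leq D_0$. Then $p>0$ and $a_{p-1}$ is near $M$. By~\eqref{eq:near} there are $p_1<p$ and $z\in M$ with $\dist(a_{p_1},z)\leq e$. The balls of radius $e$ around $a_0,\dots,a_{p_1}$ avoid $B_1(Z)$, and consecutive ones overlap. So they all lie in the component $Q$ of $z$ in $F-B_1(Z)$. This component is slim and belongs to $\UU_0$.

Given $D$, let $p'\leq p_1$ be least with $\dist(a_{p'},z)\leq D+e$. In the same way we find $p_2<p'$ and $z'\in M$ with $\dist(a_{p_2},z')\leq e$. Then $z'\in Q$ and $\dist(z,z')>D$. If a thin cut of $Q$ separated the two balls, there would be one in $\UU_0$. It would separate two consecutive terms between $a_{p_2}$ and $a_{p_1}$. The link path connecting them lies in $Q$ by Lemma~\ref{lem:link}(i), so the cut would separate the ends of a link. This contradicts Lemma~\ref{lem:link}(ii).
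\end{proof}

\subsection{Constructing tubes}

\begin{lemma}\label{lem:build}
Under the assumptions of this section, $\Gamma$ defines tubes.
\end{lemma}

\begin{proof}
Take $F,Q,z,e$ from Lemma~\ref{lem:balls}, and root $Q$ at $z$. All distances below are taken in $Q$. Let $h$ now be the constant for the hubs of $(Q,F)$, and fix a standard $R>\max\{5r,h,e\}$. For $x\in Q$, let $d(x)$ be the multiple of $R$ with
\[
R\leq\ell(x)-d(x)<2R .
\]

\emph{A region without forks.} Fix $m,n\geq1$, and take $z'$ for a sufficiently large $D$. For $d\leq\ell(z')$, let $K_d$ be the component of $z'$ in $\{\ell\geq d\}$, and put $\iota(x)=\max\{d:x\in K_d\}$. The function $\iota$ changes by at most $1$ along an edge and takes equal values on cousins. On an ancestor of $x$ of level $d$ it equals $\min\{\iota(x),d\}$. By Lemma~\ref{lem:fork}, its values on the $7R$-forks lie in an interval of length $14R+r$. So we can choose a positive multiple $a$ of $R$ such that, for $b=a+mR$, we have $b+3R\leq\ell(z')$ and no $7R$-fork has $\iota\in[a,b+R]$.

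\emph{Clusters.} Consider the vertices with $\iota\in[a,b+R]$ whose level is a multiple of $R$. On them, generate an equivalence relation by the pairs of cousins at distance at most $r$, and call its classes \emph{clusters}. By Lemma~\ref{lem:theta}, a cluster has diameter at most $5r<R$, and a set of cousins meets at most two clusters. The absence of forks gives:
\begin{itemize}
\item[$(*)$] if $u$ lies in a cluster, $v$ has the same level, and a walk of length at most $7R$ joins them without going below this level, then $v$ lies in the same cluster.
\end{itemize}
Put $j(x)=\min\{\iota(x),d(x)\}$, and call $x$ \emph{active} if $j(x)\in[a,b+R]$. By $(*)$, the ancestors of level $d(x)$ of an active $x$ lie in one cluster $\cl(x)$. If $C$ is a cluster of level greater than $a$, then its vertices are active and, by $(*)$, have the same value of $\cl$. We call this value the \emph{parent} of $C$. The clusters thus form a forest whose roots have level $a$. We need two more facts.
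\begin{itemize}
\item[(C1)] Let $x$ be active with $d(x)>a$. If $\ell(y)=d(x)$ and $\dist(x,y)\leq3R$, then $y$ is active and $\cl(y)$ is the parent of $\cl(x)$. Every $y\in\cl(x)$ satisfies this hypothesis.
\item[(C2)] If $x,y$ are active and $\dist(x,y)\leq R$, then $\cl(x)$ and $\cl(y)$ are equal, or one is the parent of the other.
\end{itemize}
For (C1), a shortest path from $x$ to $y$ does not go below level $d(x)-R$. So the ancestors of $x$ and $y$ on this level are joined, without going below it, by a walk of length at most $3R+3R+R$, and $(*)$ applies. The last assertion follows from the bound on the diameter of clusters. For (C2), assume $d(y)\leq d(x)$, so that $d(x)\leq d(y)+R$, and apply $(*)$ in the same way on level $d(y)$.

\emph{Paths.} By Lemma~\ref{lem:hubs}(ii),(iv), infinitely many disjoint chains lead from the ball around $z$ to the ball around $z'$, with consecutive elements at distance at most $R$. Along each of them, $j$ starts below $a$, ends at $b$ or above, and changes by at most $R$ at a time. So each has a segment of active elements that starts with $j<a+R$ and ends with $j\geq b$.

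For the last element $y$ of such a segment, $\cl(y)$ equals or descends from one of the at most two clusters of level $b$ in $K_b$. Keep $n$ segments for which this cluster is the same, call it $C_m$, and let $C_{m-1},\dots,C_0$ be its successive parents. Let $\Omega$ be the set of active $x$ with $\cl(x)$ in the tree of $C_0$. By (C2), the segments lie in $\Omega$. For the first element $x$ of a segment, $\cl(x)$ is neither $C_1$ nor a descendant of $C_1$, since $j(x)<a+R$. By (C2) again, $\cl$ takes every value $C_i$ on each segment. Choose centers $c_i$ with $\cl(c_i)=C_i$. Let $\Next$ be the path $c_0,\dots,c_m$, and let $\Step$ be the successor relation on the elements of the $n$ segments.

\emph{The relation $\rightsquigarrow$.} Call $x\in\Omega$ \emph{low} if $\cl(x)$ is some $C_i$, and then let $c_i$ be its only $\rightsquigarrow$-successor. For any other $x\in\Omega$, put $x\rightsquigarrow y$ if $\ell(y)=d(x)$ and $\dist(x,y)\leq3R$.

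Elements of $\Omega$ with the same cluster $\cl$ have a common successor: the center if they are low, and any vertex of that cluster if they are not. By (C1), all successors of an element lie in $\Omega$ and have the same value of $\cl$. This gives (T1), and (T2) is clear.

For (T3), let $x,y$ be consecutive on a segment, in either order. If $\cl(x)=\cl(y)$, they have a common successor. Otherwise, by (C2), we may assume that $\cl(y)$ is the parent of $\cl(x)$. If $x$ is low, then so is $y$, and their centers are adjacent. If not, then $x\rightsquigarrow x'$ with $\cl(x')=\cl(y)$, and $x',y$ have a common successor.

Finally, $\pi(x)=c_i$, where $C_i$ is the first of $C_0,\dots,C_m$ on the way from $\cl(x)$ to the root. So each segment leads from $\pi^{-1}(c_0)$ to $\pi^{-1}(c_m)$, and we have an $(m,n)$-tube.

\emph{Definability.} Name by unary letters the colors of $F$, the sets $Q$ and $\Omega$, the low elements, the centers, and the levels modulo $20R$. The relations $\dist(x,y)\leq3R$ and $\dist(x,y)\leq6R$ are then admissibly definable. For pairs at distance at most $6R$, the residues determine $d(x)-d(y)$ and $d(x)-\ell(y)$. A low $x$ is within distance $6R$ of its center, which is the only center $c$ with $d(c)=d(x)$. Likewise $c_{i+1}$ is within distance $6R$ of $c_i$ and has $d(c_{i+1})=d(c_i)+R$. This defines $\rightsquigarrow$ and $\Next$.

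To define $\Step$, mark each element of a segment with the parity of its position and with the indices of the hubs through which the segment enters and leaves it. No hub is used twice. So $\Step(x,y)$ holds exactly when the parities differ, the exit index of $x$ is the entry index of $y$, and $x,y$ lie in one hub of this index. This is admissible by Lemma~\ref{lem:hubs}(i).

The formulas do not depend on $m$ and $n$. By transfer, they define an $(m,n)$-tube in a finite model of $\Gamma$.
\end{proof}

\subsection{The dichotomy}\label{sec:dichotomy}

Lemma~\ref{lem:build} contradicts the assumption of Section~\ref{sec:structure}. We have proved the following.

\begin{proposition}\label{prop:structure}
If $\Gamma$ is edge-stable and its finite models contain arbitrarily large well-linked sets, then $\Gamma$ defines tori or tubes.
\end{proposition}

As in~\cite{Ryb}, sets $X\subseteq Y$ are \emph{recursively inseparable} if no recursive set lies between them.

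\begin{theorem}\label{th:main}
Let $\Gamma$ be an edge-stable theory given by finitely many universal sentences with unary and binary predicate letters.
\begin{itemize}
\item[(1)] If the finite models of $\Gamma$ have bounded clique-width, then the monadic second-order theories of its finite models and of its countable models are decidable.
\item[(2)] Otherwise $\Gamma$ has the Trakhtenbrot property. In the language with additional unary letters, three individual variables, and no equality, $\Gfin$ is then $\Pi^0_1$-complete, and every set between $\Qfin$ and $\Gfin$ is $\Pi^0_1$-hard. In particular, these two are recursively inseparable.
\end{itemize}
\end{theorem}

\begin{proof}
If the well-linked sets in the finite models have bounded size, then by Lemmas~\ref{lem:wl} and~\ref{lem:dec} the clique-width is bounded and the conclusion of~(1) holds. Otherwise $\Gamma$ has the Trakhtenbrot property by Proposition~\ref{prop:structure} and Lemmas~\ref{lem:tori} and~\ref{lem:tubes}, and so the clique-width is unbounded by Lemma~\ref{lem:dec}. In that case $n\mapsto\neg\varphi_n$ reduces the complement of $\mathbb X$ to every set between the two fragments. Finally, $\Gfin$ is in $\Pi^0_1$, since the finite models of $\Gamma$ can be listed.
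\end{proof}

\begin{corollary}
For $\Gamma$ as in Theorem~\ref{th:main}, the following are equivalent: the finite models have bounded clique-width; their monadic second-order theory is decidable; $\Gfin$ is recursively enumerable; the three-variable equality-free fragment of $\Gfin$ is decidable. Each of these implies that the first-order consequences of $\Gamma$ are decidable.
\end{corollary}

\begin{corollary}
Seese's conjecture holds for every class of graphs that is defined by finitely many forbidden induced subgraphs and omits some semi-induced half-graph. It holds there even for existential monadic sentences with three individual variables.
\end{corollary}

\section{Examples}\label{sec:examples}

Any criterion for bounded clique-width now becomes a criterion for decidability. Call a forest a \emph{tripod} if each of its components has at most three leaves.

\begin{corollary}
Let $\Gamma$ be the theory of the simple graphs omitting finitely many induced subgraphs, among them a complete graph and a complete bipartite graph. If the list also contains a tripod and the line graph of a tripod, then $\Gfin$ is decidable. Otherwise $\Gamma$ has the Trakhtenbrot property.
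\end{corollary}

\begin{proof}
By Ramsey's theorem the graphs omit some complete bipartite subgraph. So $\Gamma$ is edge-stable, and bounded clique-width is equivalent to bounded tree-width~\cite{GW}. By~\cite{LR}, the tree-width is bounded exactly under the stated condition.
\end{proof}

The language in Theorem~\ref{th:main}(2) cannot be reduced to two variables. Let $\Gamma$ say that two binary letters are partial injections. It is edge-stable and defines tori. But it can be written in two-variable logic with counting, whose finite satisfiability problem is decidable~\cite{GOR}.

For the theory of all graphs, the additional unary letters can be eliminated~\cite{Ryb}. In general they cannot.

\begin{proposition}
Let $\Gamma$ say that $E$ is an equivalence relation, that $S$ is a partial injection, and that $S(x,x')\wedge S(y,y')$ implies $E(x,y)\leftrightarrow E(x',y')$. Then $\Gamma$ is edge-stable and has the Trakhtenbrot property, but the theory of its finite models in the language $\{E,S,=\}$ is decidable.
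\end{proposition}

\begin{proof}
Equivalence relations and partial injections omit half-graphs. On $\{0,\dots,m\}\times\{0,\dots,n\}$, let $E$ be equality of the first coordinates and let $S$ increase the first coordinate. Marking one $S$-path as the centers gives an $(m,n)$-tube.

In a finite model, the $E$-classes form disjoint directed paths and cycles, which determine the components of the model. Fix a quantifier rank $k$. The rank-$k$ theory of a model is determined by the numbers, capped at $k$, of its components with each rank-$k$ theory. So it suffices to compute one component for each such theory. Put $p=2^k$. Components with at most $4p$ classes have bounded clique-width and are handled as in Lemma~\ref{lem:dec}. Call the others \emph{long}.

The \emph{reach} of an element is the pair of the numbers, capped at $p$, of backward and forward $S$-steps possible from it. The \emph{profile} of a class records how many of its elements, up to $k$, have each reach. A long component gives a linear or cyclic word of profiles.

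If two such words, with their successor relations, agree up to rank $2k+1$, then the components agree up to rank $k$. In the Ehrenfeucht--Fra\"{\i}ss\'e game, Duplicator matches classes by the game on words. With $i$ rounds left, she preserves the reach capped at $2^i$ and the relations $S^j$ for $|j|\leq2^i$. If a move leaving $i$ rounds is within $2^i$ steps of an earlier element, she makes the same steps. Otherwise the profile provides an element of the same capped reach that is not within $2^i$ steps of any earlier one.

Call a maximal $S$-path \emph{short} if it has at most $2p$ elements. The profiles are determined by the following numbers for each class, all capped at $k$: the short paths of each length starting there, the other maximal paths starting or ending there, and the elements of reach $(p,p)$. Apart from local conditions, these data are subject to one constraint. From one class to the next, the last number first loses the paths that now come within fewer than $p$ steps of their end, then gains those that are now $p$ steps from their start, and it is never negative; short paths are not counted here. So a one-counter automaton can guess the data while reading the word. On a cycle the counter must also return to its initial value. Subtracting a constant, we may assume that its minimum is at most $k$, and start reading there.

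Thus the long components are represented by an effectively given context-free language. Each rank-$(2k+1)$ theory of linear or cyclic words defines a regular language. So we can decide which of these theories occur, and find a component for each by search.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary of results}

In the table, $\Gamma$ is a finitely axiomatized edge-stable universal theory of unary and binary predicates.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Clique-width} & \textbf{Language} & \textbf{Theory of finite models}\\
\hline
bounded & monadic second-order & decidable\\
unbounded & three variables, extra unary letters, no equality & $\Pi^0_1$-complete\\
unbounded & two variables, extra unary letters & can be decidable\\
unbounded & first-order, no extra letters & can be decidable\\
\hline
\end{tabular}
\end{center}
The hardness in the second line passes to every class of finite structures containing the finite models of $\Gamma$. Such a class need not be hereditary, edge-stable, or finitely axiomatized.

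\subsection{Future work}

Edge-stability entered the proof only through definability and symmetry of labels. We expect that it can be dropped, possibly at the cost of more variables.

\begin{conjecture}
If the finite models of a finitely axiomatized universal theory of unary and binary predicates have unbounded clique-width, then their first-order theory with additional unary letters is undecidable.
\end{conjecture}

The counting argument in Lemma~\ref{lem:tubes} needs finiteness, since in an infinite model a $\Step$-path may never leave its block. We do not know whether, in case~(2) of Theorem~\ref{th:main}, the theory of all models of $\Gamma$ is always undecidable. We also do not know whether one can decide from the axioms of an edge-stable theory which case applies.

\end{document}
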